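\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the existence of subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keevash, Sah, and Sawhney that subspace designs with fixed parameters exist in every sufficiently large dimension allowed by divisibility. No algebraic template is needed. The main new ingredient is a reserve built from random subspaces of small codimension, in which the configurations we need are found by solving linear equations.
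\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The question of whether combinatorial designs have analogues over finite fields goes back to the 1970s; see Cameron \cite{Cam74}. Fazeli, Lovett, and Vardy \cite{FLV14} showed that nontrivial examples of every strength exist if the index may be large. The first nontrivial example of index one and strength greater than one was found by computer, by Braun, Etzion, \"Osterg\aa rd, Vardy, and Wassermann \cite{BEOVW16}. Keevash, Sah, and Sawhney \cite{KSS25} then solved the problem in all large dimensions. Explicit bounds on the dimension have recently been obtained for the analogues of Steiner triple systems \cite{qSTS}.

For designs on sets, Keevash's existence theorem \cite{Kee14} has been reproved by Glock, K\"uhn, Lo, and Osthus \cite{GKLO23}, by Delcourt and Postle \cite{DP24}, and much more briefly by Keevash \cite{Kee24}. For subspace designs, the only general proof we know of is the original one. Here we give a short one. We write $\qbinom{n}{j}$ for the number of $j$-dimensional subspaces (`$j$-spaces') of $\mb{F}_q^n$.

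\begin{definition}
A \emph{simple $(n,s,r,\lambda)_q$-design} is a set of $s$-spaces of $\mb{F}_q^n$ such that each $r$-space lies in exactly $\lambda$ of them.
\end{definition}

\begin{theorem}[\cite{KSS25}]\label{thm:main}
Let $q$ be a prime power, $s>r\ge1$, and $\lambda\ge1$. If $n\ge n_0(q,s,\lambda)$ and
\begin{equation}\label{eq:div}
\qbinom{s-i}{r-i}\ \Big|\ \lambda\qbinom{n-i}{r-i}\qquad\text{for all }0\le i\le r-1,
\end{equation}
then there is a simple $(n,s,r,\lambda)_q$-design.
\end{theorem}

The case $\lambda=1$ is the main theorem of \cite{KSS25}, and we prove all cases together. We do not reprove the estimate in \cite{KSS25} for the number of designs. Besides Chernoff's inequality we quote three results, all of which \cite{KSS25} also takes as inputs: Kantor's rank theorem \cite{Kan72}, the existence of signed designs due to Ray-Chaudhuri and Singhi \cite{RCS89}, and the hypergraph matching theorem of Ehard, Glock, and Joos \cite{EGJ20}.

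\subsection{New techniques and earlier work}
The proof in \cite{KSS25} has two long parts. One constructs an algebraic template over extension fields and adapts signed decompositions to it. The other finds bounded integral decompositions, by second moment arguments in randomly rotated copies of a sparse random host. The set-theoretic proof in \cite{Kee24} has no template, but it keeps the method of the second part and follows it with rounds of splitting and elimination.

Our main new idea is to work inside a union of \emph{complete} Grassmannians, those of some random subspaces $U_i$ of codimension about $\sqrt n$. Placing a configuration in prescribed $U_i$ is then a linear problem, and the symmetry of each $U_i$ allows its lattice to be generated by random sampling. This replaces the second part by two brief arguments (Proposition~\ref{prop:local} and Lemma~\ref{lem:sample}). The absorber is then assembled from copies of a single gadget.

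Several other ideas are borrowed. The overall scheme of reserve, absorber, approximate decomposition, and cover is that of Delcourt and Postle \cite{DP24}, as arranged in \cite{Kee24}. Generating a lattice by monochromatic blocks via exchanges, and bounding the length of a subgroup chain modulo a determinant, both come from \cite[Section~5]{KSS25}. Exchanges glued in layers appear in \cite{KSS25,Kee24,DKP24}. Postle \cite{Pos25}, describing his work with Delcourt and Kelly \cite{DKP24}, uses anti-edges and anti-cliques to absorb one given hypergraph. Our gadget is the subspace version of that construction, and we use it for all leftovers at once. Our basic exchange consists of two cosets of a Delsarte--Gabidulin code \cite{Del78,Gab85}, whose design properties were studied by Etzion and Silberstein \cite{ES13}. The approximate step uses regularity boosting, as in \cite{GKLO23} and \cite[Section~9]{KSS25}.

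\section{Proof strategy}\label{sec:strategy}

Call $r$-spaces \emph{edges} and $s$-spaces \emph{blocks}. We set aside two sparse sets of edges, a \emph{reserve} $R$ and an \emph{absorber} $A$. The absorber has the property that $A\cup L$ can be decomposed into blocks whenever $L\subseteq R$ is an integer combination of blocks. We cover almost all other edges by a hypergraph matching, and cover the rest greedily with help from $R$. The unused part $L$ of $R$ is then absorbed. The work lies in constructing $R$ and $A$.

\subsection{Bounded integral decomposition}
We choose the $U_i$ so that every $(r-1)$-space lies in many of them but few edges lie in any. The reserve consists of the edges lying in several $U_i$. We show that each $L$ as above is an integer combination of blocks contained in the $U_i$. Inside one $U_i$, it suffices to keep $n^{O(1)}$ blocks through each edge. Thus a single sparse family $\mc{Q}$ of blocks generates every possible $L$, with coefficients of size $n^{O(1)}$.

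\subsection{Absorption}
An \emph{anti-edge} at an edge $e$ consists of the other edges of a block through $e$. We attach many disjoint anti-edges to each edge of each block of $\mc{Q}$. For every choice of one anti-edge at each edge of a block of $\mc{Q}$, we add a gadget which can be decomposed either with or without the chosen anti-edges. Given $L$, each edge of $L$ is completed to a block by one anti-edge. The integral decomposition of $L$ tells us how to share the remaining anti-edges among the gadgets.

\subsection{Organization}
Section~\ref{sec:prelim} contains notation, the quoted results, and an embedding lemma. We construct the gadget in Section~\ref{sec:exchange}, the reserve in Section~\ref{sec:reserve}, the family $\mc{Q}$ in Section~\ref{sec:integral}, and the absorber in Section~\ref{sec:absorber}. Section~\ref{sec:approx} gives the approximate covering, and Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

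\section{Preliminaries and setup}\label{sec:prelim}

\subsection{Notation}
Fix $q,s,r,\lambda$ and let $n$ be large. Implied constants depend only on the fixed parameters. (As $r<s$, a threshold for $n$ depending on them gives one depending only on $q,s,\lambda$.) Put
\[
V=\mb{F}_q^n,\qquad N=q^n,\qquad k=\qbinom{s}{r}\ge3,\qquad m=\lfloor\sqrt n\rfloor,\qquad \delta=q^{-m}.
\]
We will use that $n^{O(1)}\delta=o(1)$ and $\delta^{-O(1)}=N^{o(1)}$. For $i\le j=O(1)$, the number of $j$-spaces of $V$ containing a given $i$-space is $\Theta(N^{j-i})$, and is at most $N^{j-i}$.

We write $X\leqslant Y$ if $X$ is a subspace of $Y$. Let $\partial X$ be the set of edges contained in $X$, and let $G=\partial V$. We identify sets and multisets with their multiplicity vectors, and an edge with its unit vector. For a weighting $\Phi$ of blocks, put $\partial\Phi=\sum_Q\Phi_Q\,\partial Q$. A set $\mc{D}$ of blocks \emph{decomposes} $J$ if $\partial\mc{D}=J$. Our goal is to decompose $\lambda G$.

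\begin{definition}
A list of subspaces of $V$, possibly with repetitions, is \emph{$\theta$-bounded} if, for $0\le i<r$, every $i$-space lies in at most $\theta N^{r-i}$ of its members. It is \emph{sparse} if it is $n^{O(1)}\delta$-bounded.
\end{definition}

For lists of edges or blocks it is enough to check the case $i=r-1$. Replacing members of a list by subspaces of them preserves $\theta$-boundedness.

\subsection{Lattices and boundary operators}
Let $\mc{L}(U)$ be the additive group generated by the vectors $\partial Q$ for blocks $Q\leqslant U$, and let $\mc{L}=\mc{L}(V)$.

\begin{theorem}[Ray-Chaudhuri and Singhi \cite{RCS89}]\label{thm:rcs}
If $n\ge r+s$ and \eqref{eq:div} holds, then $\lambda G\in\mc{L}$.
\end{theorem}

\begin{theorem}[Kantor \cite{Kan72}]\label{thm:kantor}
The square inclusion matrix of edges against blocks in an $(r+s)$-space is invertible over $\mb{Q}$.
\end{theorem}

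Let $\Delta$ be the absolute value of the determinant of this matrix. By Cramer's rule, for any edge $e$ of an $(r+s)$-space $T$ there is an integer weighting $\Psi$ of the blocks of $T$ with
\begin{equation}\label{eq:decode}
\partial\Psi=\Delta e,\qquad \|\Psi\|_\infty=O(1).
\end{equation}

\subsection{Concentration and matchings}
Chernoff's inequality \cite[Chapter~2]{JLR00} states that a sum $X$ of independent indicator variables satisfies $\mb{P}(|X-\mb{E}X|\ge\eps\mb{E}X)\le2\exp(-\eps^2\mb{E}X/3)$ for $0<\eps\le1$.

\begin{theorem}[{Ehard, Glock, and Joos \cite[Theorem~1.2]{EGJ20}}]\label{thm:egj}
Let $k\ge2$, $\beta\in(0,1)$, and $\eps=\beta/(50k^2)$, and let $D$ be sufficiently large. Let $\mc{H}$ be a $k$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1-\beta}$, and at most $\exp(D^{\eps^2})$ hyperedges. Suppose we are given at most $\exp(D^{\eps^2})$ nonnegative weight functions $\omega$ on the hyperedges, each with total weight $\omega(\mc{H})\ge D^{1+\beta}\max\omega$. Then $\mc{H}$ has a matching whose weight is $(1\pm D^{-\eps})\omega(\mc{H})/D$ for each of these $\omega$.
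\end{theorem}

\subsection{Extensions}
In this subsection $F\leqslant W$ are vector spaces of dimension $O(1)$. An \emph{extension} of a linear map $\phi\colon F\to V$ is a linear map $\psi\colon W\to V$ that agrees with $\phi$ on $F$. It is \emph{proper} if $\ker\psi=\ker\phi$; for injective $\phi$, this means that $\psi$ is injective. A \emph{random extension} is one chosen uniformly from all extensions. It sends vectors that are linearly independent modulo $F$ to independent uniform vectors of $V$.

\begin{lemma}\label{lem:random}
Let $\psi$ be a random extension of $\phi$.
\begin{enumerate}
\item[(a)] The map $\psi$ is proper with probability $1-O(1/N)$.
\item[(b)] Let $\phi$ be injective, and let $X\leqslant W$ have $\dim X=j$ and $\dim(X\cap F)=i$. Let $\mc{X}$ be a set of $j$-spaces, at most $\gamma N^{j-i}$ of which contain $\phi(X\cap F)$. Then $\mb{P}(\psi(X)\in\mc{X})=O(\gamma)$.
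\end{enumerate}
In particular, if $\phi$ is injective, $f\not\leqslant F$ is an edge of $W$, and $E$ is a $\theta$-bounded set of edges, then $\mb{P}(\psi(f)\in E)=O(\theta)$.
\end{lemma}

\begin{proof}
Each of the $O(1)$ vectors of $W\setminus F$ is sent to $0$ with probability $1/N$, which gives (a). For (b), note that $\psi(X)$ contains $\phi(X\cap F)$. It equals a given $j$-space only if $j-i$ independent uniform vectors all lie in that space, which has probability $(q^j/N)^{j-i}$.
\end{proof}

The following lemma makes all of our disjoint choices.

\begin{lemma}\label{lem:greedy}
Let $H$ be a set of edges of $W$, none contained in $F$. Let $0<p\le1$ and $1/N\le\theta=o(p^r)$. Let $\phi_1,\dots,\phi_t\colon F\to V$ be injective linear maps such that the list $(\phi_a(f\cap F))_{a\le t}$ is $\theta$-bounded for each $f\in H$. Suppose that at step $a=1,\dots,t$, whatever the earlier choices, a proportion at least $p$ of the extensions of $\phi_a$ are declared \emph{allowed}.

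Then we can successively choose allowed injective extensions $\psi_a$ of $\phi_a$ so that the sets $\psi_a(H)$ are pairwise disjoint and their union is $O(\theta/p^r)$-bounded.
\end{lemma}

\begin{proof}
Let $C$ be a large constant and put $\theta_j=(C/p)^j\theta$, so that $\theta_r\le1$. At any time, let $d(Y)$ be the number of edges containing $Y$ in the sets $\psi_a(H)$ chosen so far. For $1\le j\le r$, call a $j$-space $Y$ \emph{full} if $d(Y)\ge\theta_jN^{r-j}$. At step $a$ we choose an allowed injective $\psi_a$ such that
\begin{equation}\label{eq:rule}
\psi_a(X)\text{ is not full whenever }X\leqslant f\in H\text{ and }X\not\leqslant F.
\end{equation}
Every edge already used is full, so this rule ensures disjointness.

Suppose the rule has been followed so far, and let $Y$ be an $i$-space with $i<r$. At most $|H|\theta N^{r-i}$ of the edges $\psi_a(f)$ have $Y\leqslant\phi_a(f\cap F)$. Any other edge containing $Y$ was added in a step at whose start $Y$ was not full, so there are at most $\theta_iN^{r-i}+|H|$ of those. Since $\theta N\ge1$, we obtain
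\[
d(Y)\le(2|H|+1)\theta_iN^{r-i}.
\]
This gives the required boundedness. As an edge has $O(1)$ subspaces, it also shows that for $i<j\le r$ the number of full $j$-spaces containing $Y$ is
\[
O\bigg(\frac{d(Y)}{\theta_jN^{r-j}}\bigg)=O(p/C)\,N^{j-i},
\]
with implied constants independent of $C$. By Lemma~\ref{lem:random}, a random extension at the next step violates \eqref{eq:rule} or fails to be injective with probability $O(p/C)+O(1/N)$. This is less than $p$ if $C$ is large, since $1/N=o(p)$. So the process can always continue.
\end{proof}

\section{Subspace exchanges}\label{sec:exchange}

An \emph{exchange} is a pair $\Ups^+,\Ups^-$ of sets of blocks which decompose the same set of edges, such that $\dim(X\cap X')\le r$ for all $X\in\Ups^+$ and $X'\in\Ups^-$.

\begin{lemma}\label{lem:exchange}
For any $s$-spaces $Q$ and $K$, there is an exchange in $Q\oplus K$ with $Q\in\Ups^+$.
\end{lemma}

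\begin{proof}
Identify both $Q$ and $K$ with $\mb{F}_{q^s}$. Let $\mc{P}$ be the space of polynomials $\sum_{i<r}a_ix^{q^i}$ with $a_i\in\mb{F}_{q^s}$, viewed as $\mb{F}_q$-linear maps $Q\to K$. Let $\Ups^+$ consist of the graphs of the maps in $\mc{P}$, and $\Ups^-$ of the graphs of the maps in $x^{q^r}+\mc{P}$. The graph of $0$ is $Q$.

A nonzero member of $\mc{P}$ has at most $q^{r-1}$ roots. So for each edge $e\leqslant Q$, restriction $\mc{P}\to\operatorname{Hom}(e,K)$ is injective. It is bijective, as both sides have size $q^{rs}$. The edges meeting $K$ trivially are exactly the graphs of linear maps $e\to K$ with $e\in\partial Q$, so both $\Ups^+$ and $\Ups^-$ decompose the set of these edges. Finally, the difference of two polynomials from different families has degree $q^r$, so their graphs share at most $q^r$ vectors.
\end{proof}

\begin{definition}
For an edge $e$ of a block $B$, we call the set $\partial B-e$ an \emph{anti-edge} at $e$. An \emph{anti-clique} consists of a block $Q$, its \emph{centre}, and a block $B_e\geqslant e$ for each $e\in\partial Q$. Its anti-edges are the sets $\partial B_e-e$. It is \emph{free} if its \emph{span} $Q+\sum_eB_e$ has dimension $s+k(s-r)$.
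\end{definition}

Write $B_e=e\oplus Z_e$. Then freeness says that the sum $Q+\sum_eZ_e$ is direct. Hence a free anti-clique can be mapped onto any other anti-clique by a linear map on its span which is injective on each of its $k+1$ blocks. If the second anti-clique is also free, this map is injective.

We now construct the gadget.

\begin{proposition}\label{prop:gadget}
There is a space $\hat W$ of dimension $s(k+2)$ containing a free anti-clique $(\hat Q,(\hat B_e))$, with span $\hat F$, and two sets of blocks $\mc{A}^0,\mc{A}^1$ with the following properties.
\begin{enumerate}
\item[(a)] The blocks of $\mc{A}^0$ decompose a set $\hat H$ of edges, none contained in $\hat F$, and
\begin{equation}\label{eq:gadget}
\partial\mc{A}^1=\partial\mc{A}^0+\sum_{e\in\partial\hat Q}(\partial\hat B_e-e).
\end{equation}
\item[(b)] For each $X\in\mc{A}^0\cup\mc{A}^1$, the space $X\cap\hat F$ lies in $\hat Q$ or in some $\hat B_e$. It either has dimension less than $r$ or is a member of one of the anti-edges $\partial\hat B_e-e$.
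\end{enumerate}
\end{proposition}

\begin{proof}
Let $\hat W=\hat Q\oplus K_0\oplus\bigoplus_{e\in\partial\hat Q}K_e$, where every summand has dimension $s$. Take an exchange $\Ups_0^\pm$ in $W_0=\hat Q\oplus K_0$ with $\hat Q\in\Ups_0^+$. For $e\in\partial\hat Q$, let $Q_e$ be the block of $\Ups_0^-$ containing $e$. Then $Q_e\cap\hat Q=e$, so the $Q_e$ are distinct. Next take an exchange $\Ups_e^\pm$ in $W_e=Q_e\oplus K_e$ with $Q_e\in\Ups_e^+$, and let $\hat B_e$ be the block of $\Ups_e^-$ containing $e$. Then $\hat B_e\cap Q_e=e$. Define
\[
\mc{A}^0=\big(\Ups_0^-\setminus\{Q_e:e\in\partial\hat Q\}\big)\cup\bigcup_e\big(\Ups_e^-\setminus\{\hat B_e\}\big),\qquad
\mc{A}^1=\big(\Ups_0^+\setminus\{\hat Q\}\big)\cup\bigcup_e\big(\Ups_e^+\setminus\{Q_e\}\big).
\]
We have $W_0\cap W_e=Q_e$, and for $e\ne e'$ the space $W_e\cap W_{e'}=Q_e\cap Q_{e'}$ contains no edge. So each of $\mc{A}^0,\mc{A}^1$ consists of edge-disjoint blocks. The two sides of each exchange cancel, leaving $\partial\mc{A}^1-\partial\mc{A}^0=\sum_e\partial\hat B_e-\partial\hat Q$. This is \eqref{eq:gadget}.

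Write $\hat B_e=e\oplus Z_e$. As $\hat B_e\cap Q_e=e$, the projection onto $K_e$ is injective on $Z_e$. It vanishes on $\hat Q$ and on every other $Z_{e'}$. Thus $\hat F=\hat Q\oplus\bigoplus_eZ_e$, and the anti-clique is free. The same projections give
\[
\hat F\cap W_0=\hat Q,\qquad \hat F\cap W_e=(\hat Q\cap W_e)\oplus Z_e=(\hat Q\cap Q_e)\oplus Z_e=\hat B_e.
\]

Now consider $X\in\mc{A}^0\cup\mc{A}^1$. If $X$ comes from $\Ups_0^\pm$, then $X\cap\hat F=X\cap\hat Q$. This contains no edge, since the blocks containing edges of $\hat Q$ were removed. If $X$ comes from $\Ups_e^\pm$, then $X\cap\hat F=X\cap\hat B_e$. For $X\in\Ups_e^-$ this contains no edge. For $X\in\Ups_e^+$ it has dimension at most $r$, and it is not $e$ because $X\ne Q_e$. This proves (b), and shows that no edge of $\hat H=\partial\mc{A}^0$ lies in $\hat F$.
\end{proof}

We fix this gadget from now on, and put $h=|\mc{A}^0\cup\mc{A}^1|=O(1)$.

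\section{The reserve}\label{sec:reserve}

\begin{lemma}\label{lem:colours}
There are linear maps $\pi_1,\dots,\pi_M\colon V\to\mb{F}_q^m$, with kernels $U_1,\dots,U_M$, such that:
\begin{enumerate}
\item[(a)] every $(r-1)$-space lies in $U_i$ for between $n^2/2$ and $2n^2$ indices $i$;
\item[(b)] for each set $I$ of at most $kh$ indices, the map $(\pi_i)_{i\in I}\colon V\to(\mb{F}_q^m)^I$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=n^2\delta^{1-r}=N^{o(1)}$, and choose the $\pi_i$ independently and uniformly. The count in (a) is binomial with mean $n^2$. So (a) fails with probability at most $2N^{r-1}e^{-n^2/12}=o(1)$. If (b) fails for $I$, then some nontrivial combination of at most $khm$ independent uniform linear forms on $V$ is zero. This has probability at most $q^{khm}/N=N^{-1+o(1)}$, and there are $N^{o(1)}$ sets $I$.
\end{proof}

Fix such maps. We say that $i$ is a \emph{colour} of a subspace $X$ if $X\leqslant U_i$. Every subspace of dimension less than $r$ has at least $n^2/2$ colours, and every edge has at most $2n^2$. Define
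\[
R^+=\{e\in G:e\text{ has a colour}\},\qquad R=\{e\in G:e\text{ has at least }h\text{ colours}\}.
\]
An $(r-1)$-space lies in at most $|U_i|=\delta N$ edges of each of its colours. So $R^+$ is $2n^2\delta$-bounded, and $R\subseteq R^+$ are both sparse.

The next lemma says that distinct colours can be imposed independently, however the spaces being coloured overlap.

\begin{lemma}\label{lem:linear}
Let $F\leqslant W$ have dimension $O(1)$, and let $\phi\colon F\to V$ be linear. Let $X_1,\dots,X_t\leqslant W$ with $t\le kh$, and let $i_1,\dots,i_t$ be distinct indices with $\phi(X_j\cap F)\leqslant U_{i_j}$ for all $j$. Then with probability at least $\frac12\delta^{t\dim W}$, a random extension $\psi$ of $\phi$ is proper and has $\psi(X_j)\leqslant U_{i_j}$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:colours}(b), the maps $\pi_{i_j}\psi\colon W\to\mb{F}_q^m$ are independent, and each is uniform among the linear maps extending $\pi_{i_j}\phi$. There are at most $\delta^{-\dim W}$ such maps. At least one of them vanishes on $X_j$, because $\pi_{i_j}\phi$ vanishes on $X_j\cap F$. So all the inclusions hold with probability at least $\delta^{t\dim W}=N^{-o(1)}$. The probability that $\psi$ is not proper is only $O(1/N)$.
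\end{proof}

\begin{corollary}\label{cor:reserve}
Let $F$ be an edge of an $s$-space $W$, and let $\phi\colon F\to V$ be an injective linear map. With probability at least $\frac12\delta^{khs}$, a random extension of $\phi$ is injective and maps $\partial W-F$ into $R$.
\end{corollary}

\begin{proof}
List each edge $f\ne F$ of $W$ exactly $h$ times. Each $\phi(f\cap F)$ has dimension less than $r$, so has at least $n^2/2$ colours. We can therefore give the entries of the list distinct colours and apply Lemma~\ref{lem:linear}.
\end{proof}

\section{Bounded integral decomposition}\label{sec:integral}

We first show that blocks inside the $U_i$ generate every element of $\mc{L}$ supported on the reserve.

\begin{proposition}\label{prop:local}
Every $J\in\mc{L}$ supported on $R$ belongs to $\mc{M}:=\sum_i\mc{L}(U_i)$.
\end{proposition}

\begin{proof}
For each $e\in G$ choose a block $B_e\geqslant e$ with $\partial B_e-e\subseteq R$. This is possible by Corollary~\ref{cor:reserve}. For $e\in R$ we make a particular choice: we take $B_e$ inside the intersection of $h$ of the spaces $U_i$ containing $e$, which has dimension at least $n-hm\ge s$. Define a linear map $P\colon\mb{Z}^G\to\mb{Z}^G$ by $P(e)=\partial B_e-e$. For $J$ supported on $R$ we then have
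\[
J+P(J)=\sum_{e\in R}J_e\,\partial B_e\in\mc{M}.
\]
So it suffices to show that $P(\mc{L})\subseteq\mc{M}$, that is, that $P(\partial Q)\in\mc{M}$ for every block $Q$ of $V$.

Let $\phi\colon\hat F\to V$ map the free anti-clique of the gadget onto $(Q,(B_e)_{e\in\partial Q})$, injectively on each of its blocks. The map $\phi$ itself need not be injective. By Proposition~\ref{prop:gadget}(b), for each of the $h$ blocks $X\in\mc{A}^0\cup\mc{A}^1$, the space $\phi(X\cap\hat F)$ has dimension less than $r$ or is an edge of $R$. In either case it has at least $h$ colours. So we can choose distinct colours for these $h$ spaces, and Lemma~\ref{lem:linear} gives a proper extension $\psi\colon\hat W\to V$ that maps each $X$ into some $U_i$.

Since $\ker\psi=\ker\phi$ and $\phi$ is injective on $X\cap\hat F$, each $\psi(X)$ is a block. Applying $\psi$ to every edge in \eqref{eq:gadget} now gives
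\[
P(\partial Q)=\sum_{X\in\mc{A}^1}\partial\psi(X)-\sum_{X\in\mc{A}^0}\partial\psi(X)\in\mc{M}.\qedhere
\]
\end{proof}

Next we show that few blocks are needed within each $U_i$.

\begin{lemma}\label{lem:sample}
Let $U\leqslant V$ have dimension at least $r+s$. There is a set $\mc{T}$ of $(r+s)$-spaces of $U$ such that:
\begin{enumerate}
\item[(a)] each edge of $U$ lies in at least one and at most $O(n^2)$ members of $\mc{T}$;
\item[(b)] for each block $Q\leqslant U$, the vector $\partial Q$ is congruent modulo $\Delta$ to an integer combination of vectors $\partial Q'$ with $Q'\leqslant T\in\mc{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=|\partial U|$ and $t=2\Delta g$. Let $T_1,T_2,\dots$ be independent uniform $(r+s)$-spaces of $U$. Let $\Lambda_j\leqslant(\mb{Z}/\Delta\mb{Z})^{\partial U}$ be the subgroup generated by the $\partial Q'$ for blocks $Q'$ contained in one of $T_1,\dots,T_j$. As $\mathrm{GL}(U)$ is transitive on blocks, the probability $p_j=\mb{P}(\partial Q\notin\Lambda_j)$ is the same for every block $Q\leqslant U$.

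A uniform block of $T_{j+1}$ is a uniform block of $U$ and is independent of $\Lambda_j$. Hence $p_j\le\mb{P}(\Lambda_{j+1}\ne\Lambda_j)$. Each strict increase at least doubles the size of the subgroup, so there are at most $g\log_2\Delta\le\Delta g$ strict increases. As $p_j$ is nonincreasing, we deduce that
\[
tp_t\le\sum_{j=0}^{t-1}p_j\le\Delta g,\qquad\text{so}\qquad p_t\le1/2.
\]

Let $\mc{T}=\{T_1,\dots,T_{n^2t}\}$. This is a union of $n^2$ independent batches of $t$ samples, so (b) fails with probability at most $N^s2^{-n^2}=o(1)$. The number of samples containing a given edge of $U$ is binomial with mean $2\Delta\qbinom{r+s}{r}n^2$. By Chernoff's inequality and a union bound, (a) also fails with probability $o(1)$.
\end{proof}

\begin{proposition}\label{prop:integral}
There are an integer $b=n^{O(1)}$ and a set $\mc{Q}$ of blocks such that:
\begin{enumerate}
\item[(a)] $\partial\mc{Q}$ is supported on $R^+$ and has entries at most $n^{O(1)}$;
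\item[(b)] every set $L\subseteq R$ with $L\in\mc{L}$ equals $\partial\Phi$ for some $\Phi\in\mb{Z}^{\mc{Q}}$ with $\|\Phi\|_\infty\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sample} to each $U_i$, and let $\mc{T}$ be the union of the resulting sets. An edge has at most $2n^2$ colours, so lies in $O(n^4)$ members of $\mc{T}$. Let $\mc{Q}$ be the set of blocks contained in members of $\mc{T}$. Then (a) holds.

Given $L$, Proposition~\ref{prop:local} and Lemma~\ref{lem:sample}(b) let us write $L=\partial\Phi'+\Delta J$, where $\Phi'\in\{0,\dots,\Delta-1\}^{\mc{Q}}$ and $J\in\mb{Z}^G$. This equation shows that $J$ is supported on $R^+$ and has entries $O(n^4)$. For each $e\in R^+$ choose $T_e\in\mc{T}$ containing $e$, and a weighting $\Psi_e$ of the blocks of $T_e$ as in \eqref{eq:decode}. Then $\Phi=\Phi'+\sum_eJ_e\Psi_e$ satisfies $\partial\Phi=L$. A given block lies in $O(n^4)$ members of $\mc{T}$, each of which is $T_e$ for $O(1)$ edges $e$. Hence $\|\Phi\|_\infty=O(n^8)$.
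\end{proof}

\section{The absorber}\label{sec:absorber}

\begin{proposition}\label{prop:absorber}
There are a sparse set $A\subseteq G\setminus R$ and a set $\mc{B}$ of blocks, with each edge in at most $n^{O(1)}$ blocks of $\mc{B}$, such that the following holds. For every set $L\subseteq R$ with $L\in\mc{L}$, some subset of $\mc{B}$ decomposes $A\cup L$.
\end{proposition}

\begin{proof}
Take $b$ and $\mc{Q}$ from Proposition~\ref{prop:integral}. Let $\mu=b\,\partial\mc{Q}$. This multiset of edges is supported on $R^+$ and has multiplicities at most $n^{O(1)}$. So $\mu$ is sparse, and so is $\mc{Q}$.

\smallskip
\emph{Step 1: the anti-edges.}
For each edge $e$ we choose $\mu_e$ blocks through $e$, called the \emph{tokens at $e$}. To do so we apply Lemma~\ref{lem:greedy} with $F$ an edge of an $s$-space $W$, with $H=\partial W-F$, and with maps $\phi_a$ whose images run through the multiset $\mu$. When the image is $e$, we allow an extension $\psi$ if both of the following hold:
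\begin{itemize}
\item $\psi(H)$ is disjoint from $R^+$;
\item $\psi(W)\cap(Q+B_1+\dots+B_j)=e$ whenever $e\leqslant Q\in\mc{Q}$, $0\le j<k$, and $B_1,\dots,B_j$ are earlier tokens at edges of $Q$.
\end{itemize}
A random extension fails the first condition with probability $o(1)$, by Lemma~\ref{lem:random}. The spaces $Q+B_1+\dots+B_j$ contain at most $n^{O(1)}$ vectors in total, so it fails the second with probability at most $n^{O(1)}/N$. We may therefore take $p=1/2$.

We obtain tokens whose anti-edges are pairwise disjoint, and whose anti-edges together form a sparse set $A_1$ disjoint from $R^+$. The tokens themselves form a sparse list, since their edges, counted with multiplicity, make up $\mu+A_1$.

\smallskip
\emph{Step 2: the gadgets.}
Let $\mc{C}$ be the set of all anti-cliques formed by a centre $Q\in\mc{Q}$ and one token at each edge of $Q$. These are free: if we add the tokens to $Q$ in the order in which they were chosen, each raises the dimension by $s-r$. Each token, and each block of $\mc{Q}$, belongs to at most $n^{O(1)}$ members of $\mc{C}$.

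For $\Gamma\in\mc{C}$, let $\phi_\Gamma\colon\hat F\to V$ be an injective linear map taking the anti-clique of the gadget onto $\Gamma$. For $f\in\hat H$, the space $f\cap\hat F$ lies in $\hat Q$ or in some $\hat B_e$, by Proposition~\ref{prop:gadget}(b). So $\phi_\Gamma(f\cap\hat F)$ lies in the centre of $\Gamma$ or one of its tokens, and the list $(\phi_\Gamma(f\cap\hat F))_{\Gamma\in\mc{C}}$ is sparse. Apply Lemma~\ref{lem:greedy} to $\hat F$, $\hat W$, $\hat H$ and these maps, allowing $\psi$ if $\psi(\hat H)$ is disjoint from $R^+\cup A_1$. By Lemma~\ref{lem:random} we may again take $p=1/2$. We obtain injective extensions $\psi_\Gamma$ such that
\[
A=A_1\cup\bigcup_{\Gamma\in\mc{C}}\psi_\Gamma(\hat H)
\]
is a disjoint union, is sparse, and is disjoint from $R$.

Let $\mc{B}$ consist of the tokens and the blocks of all the sets $\psi_\Gamma(\mc{A}^0\cup\mc{A}^1)$. An edge $e$ lies in at most $\mu_e+1$ tokens. It lies in a block of $\psi_\Gamma(\mc{A}^0\cup\mc{A}^1)$ only if it belongs to $\psi_\Gamma(\hat H)$ or to an anti-edge of $\Gamma$, and this happens for at most $n^{O(1)}$ choices of $\Gamma$. So each edge lies in at most $n^{O(1)}$ blocks of $\mc{B}$.

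\smallskip
\emph{Step 3: absorbing $L$.}
Write $L=\partial\Phi$ as in Proposition~\ref{prop:integral}(b). For every edge $e$ we have
\[
\mu_e=L_e+\sum_{Q\in\mc{Q}:\ Q\geqslant e}(b-\Phi_Q),
\]
and all terms are nonnegative integers. So we can share out the tokens at $e$, giving $L_e$ of them to $e$ itself and $b-\Phi_Q$ to each $Q\in\mc{Q}$ containing $e$. Group the tokens given to $Q$ into $b-\Phi_Q$ anti-cliques with centre $Q$, and call these members of $\mc{C}$ \emph{active}. Each token is now either given to an edge of $L$ or used by exactly one active anti-clique.

Take the tokens given to the edges of $L$, the blocks $\psi_\Gamma(\mc{A}^1)$ for active $\Gamma$, and the blocks $\psi_\Gamma(\mc{A}^0)$ for all other $\Gamma\in\mc{C}$. By Proposition~\ref{prop:gadget}(a), these blocks cover each edge of $L$, of $A_1$, and of every $\psi_\Gamma(\hat H)$ exactly once, and cover nothing else.
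\end{proof}

\section{Approximate covering}\label{sec:approx}

Let $A$ and $\mc{B}$ be as in Proposition~\ref{prop:absorber}, and put $E=A\cup R$. This set is sparse, so is $o(1)$-bounded. We first decompose $J:=\lambda G-E$ fractionally.

\begin{lemma}\label{lem:fractional}
There is a nonnegative real weighting $w$ of blocks with $\partial w=J$ and $\|w\|_\infty=O(N^{r-s})$.
\end{lemma}

\begin{proof}
Call an $(r+s)$-space \emph{clean} if it contains no edge of $E$. Each edge lies in $d=\Theta(N^s)$ spaces of dimension $r+s$. For $e\notin E$, let $d_e$ be the number of these that are clean. By Lemma~\ref{lem:random}, applied to a random extension of $e$ to dimension $r+s$, we have $d_e=(1-o(1))d$ uniformly in $e$.

For each clean $T$, Theorem~\ref{thm:kantor} gives a unique weighting $w_T$ of the blocks of $T$ with $(\partial w_T)_e=1/d_e$ for all $e\in\partial T$. Each edge of $T$ lies in $k$ blocks of $T$, so if every $d_e$ were equal to $d$ then $w_T$ would be the constant $1/(kd)$. The inverse matrix does not depend on $n$, so in fact each entry of $w_T$ is $(1+o(1))/(kd)>0$.

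Thus $\sum_Tw_T$ is nonnegative and $\partial\sum_Tw_T=G-E$. A block lies in $O(N^r)$ spaces $T$, so its total weight is $O(N^{r-s})$. Finally, add $(\lambda-1)/\qbinom{n-r}{s-r}$ to the weight of every block.
\end{proof}

\begin{proposition}\label{prop:approx}
There are a constant $\eta\in(0,1)$ and a set $\mc{D}_1$ of blocks, disjoint from $\mc{B}$, such that $J-\partial\mc{D}_1$ is nonnegative and $N^{-\eta}$-bounded.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{lem:fractional}, and choose $D_0=\Theta(N^{s-r})$ with $D_0\|w\|_\infty\le1$. We define a random $k$-uniform hypergraph $\mc{H}$ whose vertices are $J_e$ copies of each edge $e$. Independently for each block $Q\notin\mc{B}$, with probability $D_0w_Q$ we add one hyperedge, consisting of a uniformly random copy of each edge of $Q$. (If $w_Q>0$, then every edge of $Q$ has a copy.)

Each degree is a sum of independent indicators, with mean between $D_0-n^{O(1)}$ and $D_0$. By Chernoff's inequality, we can fix an outcome in which all degrees are $(1\pm N^{-1/3})D_0$. Put $D=(1+N^{-1/3})D_0$ and $\beta=1/(2s)$, so that $D^\beta=O(N^{1/2})$. Two distinct edges lie in $O(N^{s-r-1})$ common blocks, and two copies of one edge lie in no common hyperedge. So all codegrees are at most $D^{1-\beta}$.

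For each $(r-1)$-space $Y$, let $S_Y$ be the set of copies of edges containing $Y$. Then $|S_Y|=\Theta(N)$, as $E$ is $o(1)$-bounded. Let $\omega_Y$ assign to a hyperedge the number of its vertices in $S_Y$. Then $\max\omega_Y\le k$ and
\[
\omega_Y(\mc{H})\ge(1-2N^{-1/3})D|S_Y|\ge kD^{1+\beta}.
\]
There are $N^{O(1)}$ hyperedges and weight functions, so Theorem~\ref{thm:egj} applies. It gives a matching which, for every $Y$, misses at most $(D^{-\eps}+2N^{-1/3})|S_Y|\le N^{1-\eps/2}$ vertices of $S_Y$. Let $\mc{D}_1$ be the corresponding set of blocks, and let $\eta=\eps/2$.
\end{proof}

\section{Final proof}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$, $A$, $\mc{B}$, and $\mc{D}_1$ as above. The multiset
\[
J_1=\lambda G-A-R-\partial\mc{D}_1
\]
is $N^{-\eta}$-bounded. To cover it, apply Lemma~\ref{lem:greedy} with $F$ an edge of an $s$-space $W$, with $H=\partial W-F$, and with maps $\phi_a$ whose images run through $J_1$. We allow $\psi$ if $\psi(H)\subseteq R$ and $\psi(W)\notin\mc{B}\cup\mc{D}_1$. Each edge lies in at most $n^{O(1)}$ blocks of $\mc{B}\cup\mc{D}_1$. So by Corollary~\ref{cor:reserve} and Lemma~\ref{lem:random}(b), we may take
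\[
p=\tfrac12\delta^{khs}-n^{O(1)}N^{r-s}=N^{-o(1)}.
\]
Then $\theta=N^{-\eta}=o(p^r)$, as the lemma requires.

We obtain a block through each member of $J_1$, such that the corresponding anti-edges are pairwise disjoint subsets of $R$. These blocks are distinct, since $k\ge3$ implies that any two anti-edges from the same block intersect. Let $\mc{D}_2$ be the set of these blocks, and let $L\subseteq R$ consist of the edges of $R$ in none of these anti-edges. Then $\partial\mc{D}_2=J_1+R-L$, so
\[
L=\lambda G-A-\partial\mc{D}_1-\partial\mc{D}_2.
\]
We have $\lambda G\in\mc{L}$ by Theorem~\ref{thm:rcs}, and $A\in\mc{L}$ by Proposition~\ref{prop:absorber} applied to the empty set. Hence $L\in\mc{L}$, and Proposition~\ref{prop:absorber} gives $\mc{D}_3\subseteq\mc{B}$ with $\partial\mc{D}_3=A+L$. The sets $\mc{D}_1,\mc{D}_2,\mc{D}_3$ are pairwise disjoint, and their union decomposes $\lambda G$. It is a simple $(n,s,r,\lambda)_q$-design.
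\end{proof}

\begin{thebibliography}{99}

\bibitem{BEOVW16} M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg\aa rd, A.~Vardy, and A.~Wassermann, \emph{Existence of $q$-analogs of Steiner systems}, Forum Math. Pi \textbf{4} (2016), e7.

\bibitem{Cam74} P.~J.~Cameron, \emph{Generalisation of Fisher's inequality to fields with more than one element}, Combinatorics, London Math. Soc. Lecture Note Ser. \textbf{13}, 1974, 9--13.

\bibitem{DKP24} M.~Delcourt, T.~Kelly, and L.~Postle, \emph{A short proof of the existence of $K_q^r$-absorbers}, arXiv:2412.09710.

\bibitem{DP24} M.~Delcourt and L.~Postle, \emph{Refined absorption: a new proof of the existence conjecture}, arXiv:2402.17855.

\bibitem{Del78} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem{EGJ20} S.~Ehard, S.~Glock, and F.~Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. \textbf{29} (2020), 868--885.

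\bibitem{ES13} T.~Etzion and N.~Silberstein, \emph{Codes and designs related to lifted MRD codes}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1004--1017.

\bibitem{FLV14} A.~Fazeli, S.~Lovett, and A.~Vardy, \emph{Nontrivial $t$-designs over finite fields exist for all $t$}, J. Combin. Theory Ser. A \textbf{127} (2014), 149--160.

\bibitem{Gab85} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank distance}, Problems Inform. Transmission \textbf{21} (1985), 1--12.

\bibitem{GKLO23} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{Kan72} W.~M.~Kantor, \emph{On incidence matrices of finite projective and affine spaces}, Math. Z. \textbf{124} (1972), 315--318.

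\bibitem{Kee14} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{Kee24} P.~Keevash, \emph{A short proof of the existence of designs}, arXiv:2411.18291.

\bibitem{KSS25} P.~Keevash, A.~Sah, and M.~Sawhney, \emph{The existence of subspace designs}, Proc. Lond. Math. Soc. (2025), doi:10.1112/plms.70071. Section numbers refer to arXiv:2212.00870.

\bibitem{Pos25} L.~Postle, \emph{Refined absorption: a new proof of the existence conjecture and its applications to extremal and probabilistic design theory}, arXiv:2510.19978.

\bibitem{RCS89} D.~K.~Ray-Chaudhuri and N.~M.~Singhi, \emph{$q$-analogues of $t$-designs and their existence}, Linear Algebra Appl. \textbf{114/115} (1989), 57--68.

\bibitem{qSTS} \emph{Existence of $q$-analogs of Steiner triple systems}, preprint, arXiv:2612.48301.

\end{thebibliography}

\end{document}
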